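\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{Optimal generation of polarization entanglement from spontaneous parametric down-conversion pumped by arbitrarily incoherent light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light-emitting diodes and sunlight can produce polarization-entangled photons through spontaneous parametric down-conversion, but so far with imperfect entanglement and very low rates. It has not been known how much of this penalty is unavoidable. Here, we derive the exact trade-off between pair rate and entanglement for a pump of given spectral radiance and arbitrary spatial, temporal, and polarization coherence. We treat low-gain, paraxial sources with achromatic idler collection, allowing any passive pump optics and any number $N$ of passes through bulk crystals of any length and poling. The pair rate $R$ and Bell-state fidelity $F$ obey $2FR\le\nu NR_0G$. The rate $R_0$ is fixed by the radiance, signal bandwidth, and material, $G$ is an explicit function of the collection beam quality, and $\nu\le N$ measures how often the pump is reused. The bound is sharp at every concurrence and for arbitrarily many collected modes. An optimal two-pass source has unit concurrence even with a white, unpolarized pump, and its limiting rate is twice that of any crossed-crystal or Sagnac source with the same resources. For sunlight and 190 spatial modes per arm, the theory gives about $6\times10^4$ Bell pairs per second in a 10-nm band before losses.
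\end{abstract}

\maketitle

Spontaneous parametric down-conversion (SPDC) is normally driven by a laser, and the coherence of the pump in one degree of freedom is known to constrain the entanglement in that degree of freedom \cite{Kulkarni2016,Kulkarni2017,Giese2018}. A light-emitting diode (LED) can also generate photon pairs \cite{Galinis2012}. Li \textit{et al.} showed that these pairs can be entangled in polarization \cite{Li2023}. With two crossed crystals and multimode collection, they measured a concurrence of $0.531$ at about $0.04$ coincidences per second, and traced the reduced concurrence to a birefringent phase that varies with the pump direction. LED-pumped sources have also violated a Bell inequality, first with single-mode \cite{Zhang2023} and then with multimode detection \cite{Li2025}. Most recently, a sunlight-pumped Sagnac source reached a concurrence of $0.905\pm0.053$, with about ten coincidences per minute for 100~nW of pump \cite{Li2026}.

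Ideal symmetric interferometers are known to preserve entanglement without mode filtering \cite{Fiorentino2004,Kim2006}, so the concurrence alone cannot reveal what incoherence costs. The cost must be sought in the rate at which a given entanglement can be produced. However, the known absolute rates and rate limits \cite{Ling2008,Bennink2010} concern a Gaussian pump of given power. An incoherent source offers a practically unlimited number of modes, and what it limits is the occupation of each one.

In this Letter, we find the largest pair rate that such a source allows at each level of entanglement. The theory of Ref.~\cite{Li2023} evaluates the state for one setup. We instead optimize over the pump coherence, the pump optics, the crystal structure, and the collection modes together. The key step is to show that the unnormalized output state is bounded above by a separable state in which every point of every crystal emits independently. We first derive the resulting limit and then construct sources that reach it. The work is theoretical, and complete derivations are given in the Supplementary Material.

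We describe the stationary light source by its cross-spectral density operator $J(\Omega)$, which acts on spatial and polarization modes at detuning $\Omega$. Our only assumption about it is
\begin{equation}\label{eq:J}
0\le J(\Omega)\le\bar n .
\end{equation}
Thus, no mode holds more than $\bar n$ photons on average. This is a limit on spectral radiance, which passive optics cannot raise \cite{Miller2026}. For the Sun at 405~nm, $\bar n\approx2.1\times10^{-3}$. We call the pump \emph{white} when $J=\bar n$. A white pump is unpolarized and has no spatial or temporal coherence.

The setup contains $N$ \emph{stages}, each being one phase-matched process during one pass through a bulk crystal. The length, birefringent walk-off, and three-dimensional poling of each stage are arbitrary, provided that the effective nonlinear coefficient never exceeds $d$ in magnitude. We work at low gain with paraxial, quasi-monochromatic fields and passive optics without feedback. The pump, signal, and idler ($a=p,s,i$) have carrier frequencies $\omega_a$, refractive indices $n_a$, and wave numbers $k_a$. The inverse group velocities of the pump and idler differ by at least $\beta>0$. The signal is collected in a band of width $B$, in hertz. The idler collection is \emph{achromatic}: light from each stage may undergo any spectral filtering or delay, but its spatial and polarization transformation is independent of frequency.

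Let $T_j$ be the transfer operator that carries the pump from the source to stage $j$, and let $W_j$ map that pump field to the collected two-photon amplitude. The pair rate $R$ and the polarization state $\rho$ are given by
\begin{equation}\label{eq:rho}
R\rho=\iint\frac{\dd\Omega_s\dd\Omega_i}{(2\pi)^2}\,
\Tr_{\rm sp}\big(WJW^\dagger\big),\quad W=\sum_{j=1}^N W_jT_j ,
\end{equation}
where $\Tr_{\rm sp}$ is the trace over the collected spatial modes. We characterize the pump optics by a number $\nu$ such that
\begin{equation}\label{eq:nu}
\sum_j T_j^\dagger T_j\le\nu
\end{equation}
at every frequency. Passivity guarantees that $\nu=N$ is always allowed. If the pump is divided among the stages and no part is used twice, one can take $\nu=1$. The crossed crystals of Ref.~\cite{Li2023} and the Sagnac sources of Refs.~\cite{Li2025,Li2026} divide the pump by polarization, so they have $N=2$ and $\nu=1$.

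We now bound Eq.~\eqref{eq:rho}. At fixed signal frequency, the integral over the idler frequency sweeps the phase mismatch. Plancherel's theorem then turns the coherent sum over the birth points of a pair into an incoherent one. The result is the operator inequality
\begin{equation}\label{eq:dom}
R\rho\le\nu\sigma,
\end{equation}
with
\begin{equation}\label{eq:sigma}
\sigma=\frac{\bar n g^2}{\beta}\sum_j\int\frac{\dd\Omega_s}{2\pi}
\int\dd z\,\dd^2x\,|\chi_j|^2\,\Lambda^s_j\otimes\Lambda^i_j .
\end{equation}
Here, $g$ is the nonlinear coupling constant and $\chi_j(\bm x,z)$ is the nonlinearity of stage $j$ in units of $d$. The positive $2\times2$ matrix $\Lambda_j^{s(i)}(\bm x,z)$ is the unnormalized polarization state in which a signal (idler) photon born at $(\bm x,z)$ is collected.

The operator $\sigma$ is separable. It is also independent of the pump walk-off, the pump focusing, and the sign pattern of the poling. When the group-velocity mismatch is constant and the idler is unfiltered, $\sigma$ is the actual output of stages driven by independent white pumps. Such illumination therefore gives no entanglement at all.

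Let $F$ be the largest overlap of $\rho$ with a maximally entangled state. A separable state has overlap at most $1/2$, so Eq.~\eqref{eq:dom} gives
\begin{equation}\label{eq:FR}
2FR\le\nu\,\Tr\,\sigma .
\end{equation}
Domination by a separable operator is the idea behind the generalized robustness of entanglement \cite{Steiner2003}. In the present problem, it means that a source which divides its pump must give up at least half of the white-pump rate in order to emit Bell pairs.

It remains to bound $\Tr\,\sigma$. We propagate the collected modes backward into each stage, as in the advanced-wave picture \cite{Klyshko1988}, and weight them by their transmissions. Then $\Tr\,\sigma$ is a volume overlap of the resulting signal and idler intensities. Suppose that each of these backward beams has a beam-quality factor of at most $b$. This factor, often written $M^2$, is the product of the rms waist radius and the rms transverse wave number, and equals one for a Gaussian mode. Maximizing the overlap yields our main result,
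\begin{equation}\label{eq:main}
\boxed{\;2FR\le\nu N R_0\,G(b)\;}
\end{equation}
where
\begin{equation}\label{eq:R0}
R_0=\bar nB\,\frac{\hbar\omega_p\omega_s\omega_i\,d^2\sqrt{k_sk_i}}
{\epsilon_0c^3n_pn_sn_i\,\beta},\quad
G(b)=\frac{b(9b^2-1)}{8}.
\end{equation}
The crystal length does not appear. For pure states, and for states supported on $|HH\rangle$ and $|VV\rangle$ such as those in the theory of Ref.~\cite{Li2023}, the concurrence $C$ \cite{Wootters1998} satisfies $2F=1+C$. For these states,
\begin{equation}\label{eq:mainC}
R\le\frac{\nu NR_0\,G(b)}{1+C}.
\end{equation}

One may also constrain the number of collected modes instead of their quality. If at most $M$ spatial modes of each stage reach each detector, then $G$ can be replaced by a universal constant times $M^{3/2}$. For $M=1$ it can be replaced by $1$, whatever the shape of the mode. These two versions follow from Eq.~\eqref{eq:FR} and known Strichartz inequalities \cite{FLLS2014,Foschi2007}.

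We next show that these limits cannot be lowered. Consider $N\ge2$ identical uniform stages of length $L$, with $k_s=k_i$ and a constant mismatch $\beta$. Each stage is imaged onto the next, and each receives the same pump field, scaled by $\sqrt{\nu/N}$. Between stages, the signal and idler polarizations are rotated by an angle $\alpha$. Each arm collects the $M=K(K+1)/2$ Hermite--Gauss modes of order less than $K$, with Rayleigh range $z_R$. These are the first $K$ mode groups of an ideal graded-index fiber, and they have $b=(2K+1)/3$.

All stages then emit the same spatiotemporal amplitude. For \emph{every} pump that produces pairs, the polarization state is pure, with
\begin{equation}\label{eq:C}
C=\frac{1-m^2}{1+m^2},\qquad m=\left|\frac{\sin N\alpha}{N\sin\alpha}\right| .
\end{equation}
As $\alpha$ runs from $0$ to $\pi/N$, the concurrence runs from $0$ to $1$. For a white pump, the rate is
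\begin{equation}\label{eq:attain}
R=\eta\,\frac{\nu NR_0\,G(b)}{1+C},\qquad
\eta=\frac{2}{\pi}\arctan\frac{L}{2z_R}.
\end{equation}
Since $\eta\to1$ as $L/z_R\to\infty$, Eq.~\eqref{eq:main} gives the exact supremum of the rate for all $N\ge2$, $1\le\nu\le N$, $1/2\le F\le1$, and $b=1,5/3,7/3,\ldots$. The exponent $3/2$ is optimal as well, because $G=(M/3)\sqrt{8M+1}$ for these modes.

Three consequences follow. First, multimode collection need not cost any entanglement. The concurrence can stay at unity while the rate grows as $M^{3/2}$. Equation~\eqref{eq:attain} holds for any pump walk-off, so this remains true for the critically phase-matched type-I crystals used in Ref.~\cite{Li2023}.

Second, no compensator, concentrator, or poling design within our model can raise the Bell-pair rate of a crossed-crystal or Sagnac source above $R_0G$. Two stages that share the whole pump give $2\eta R_0G$, which exceeds that ceiling as soon as $L>2z_R$. Coherent reuse of a pump is an established technique with lasers \cite{Herzog1994,Steinlechner2013}, and our $N=2$ source is a multimode version of the double-pass source of Ref.~\cite{Steinlechner2013}. What Eq.~\eqref{eq:main} adds is that no other two-stage source does better.

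Third, the optimum is reached by a white pump. At fixed peak radiance, therefore, no form of source coherence offers any advantage. No polarizer is needed either. This is consistent with the polarization bound of Ref.~\cite{Kulkarni2016}, because the stages convert only one polarization component of the pump. Equation~\eqref{eq:main} shows that recycling the other component into the same stages cannot help.

As an example, we take sunlight and type-0 periodically poled potassium titanyl phosphate (ppKTP), with a 10-nm signal band near 810~nm. Nominal material constants give $R_0\approx13\ \mathrm{s}^{-1}$. With one collected mode per stage and arm, no two-stage source can then deliver more than $2R_0$, or fewer than 30 Bell pairs per second. With 190 modes per arm and 20-mm crystals, Eq.~\eqref{eq:attain} gives about $6\times10^4$ Bell pairs per second. This is a lossless prediction for a pump that fills the acceptance of the crystals. It indicates how much room remains above the detected rates of Refs.~\cite{Li2023,Li2026}, which include losses and were obtained with different phase matching.

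In summary, we have determined the exact trade-off between rate and polarization entanglement for SPDC driven by light of bounded radiance. The output of every source in the class considered is dominated by a multiple of a separable white-pump state. This limits the product of fidelity and rate, independently of crystal length and poling. Imaged crystals with graded-index collection approach the limit at every concurrence, including unity, with a pump that has no coherence in any degree of freedom.

Several extensions remain open. Waveguides, resonators, angularly dispersive idler optics, and matched pump and idler group velocities all lie outside our assumptions, so they are natural places to look for higher rates. We have also counted only true pairs at lowest order in the gain. An experiment would have to control accidental coincidences and the wavefront errors discussed in Ref.~\cite{Li2026}, and it would be useful to know the optimal rate when a minimum heralding efficiency is required.

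\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplementary Material}\end{center}

\section{Derivation of the collected two-photon state}

Each stage has finite length and uniform linear optical properties. The signal and idler occupy distinguishable sets of modes and are initially in vacuum. In the paraxial, quasi-monochromatic approximation, a wave with transverse wave vector $\bm q$ and detuning $\Omega$ has longitudinal wave number
\begin{equation}
k_{az}=K_a(\Omega)-\bm\varrho_a\cdot\bm q-\frac{q^2}{2k_a},
\end{equation}
where $\bm\varrho_a$ is the walk-off. Transverse propagation from the midplane $z=0$ is thus described by the frequency-independent unitary
$U_a(z)=\exp[-iz(\bm\varrho_a\cdot\bm q+q^2/2k_a)]$ on $L^2(\mathbb R^2)$. The on-axis mismatch is
\begin{equation}
\Delta=K_p(\Omega_s+\Omega_i)-K_s(\Omega_s)-K_i(\Omega_i)-K_0,
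\end{equation}
where $K_0$ is the carrier wave number of any poling. We assume that $\partial\Delta/\partial\Omega_i$ is continuous and that $|\partial\Delta/\partial\Omega_i|\ge\beta$ on an interval containing the collected idler frequencies. The quantities $\Delta$ and $U_a$ may differ between stages, and we suppress their stage index. If the material constants also differ, the bounds hold with the largest value of $R_0$.

We write the effective nonlinear coefficient as $d\,\chi_j(\bm x,z)$, with $|\chi_j|\le1$. For fields of the form $A_ae^{i(k_az-\omega_at)}+\mathrm{c.c.}$, the source term in the equation for $\partial_zA_s$ is $(2i\omega_sd/n_sc)\chi_jA_pA_i^*e^{i\Delta z}$ \cite{Boyd}. In terms of the photon-flux amplitudes $a_a=A_a\sqrt{2n_a\epsilon_0c/\hbar\omega_a}$, it becomes $ig\chi_ja_pa_i^*e^{i\Delta z}$, with
\begin{equation}\label{eq:g}
g^2=\frac{2\hbar\omega_p\omega_s\omega_i\,d^2}{\epsilon_0c^3n_pn_sn_i}.
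\end{equation}

Each detector receives a set of spatial modes and a polarization qubit. The signal from stage $j$, referred to its midplane, is mapped into this space by an operator $S_j(\Omega_s)$. This operator vanishes outside a band with $\int\dd\Omega_s/2\pi=B$. By achromaticity, the corresponding idler operator is $t_j(\Omega_i)V_j$, with a scalar $t_j$ and a fixed operator $V_j$. For passive optics without feedback, $\|T_j\|$, $\|S_j\|$, $\|V_j\|$, and $|t_j|$ are all at most one.

The backward beams of the main text are
\begin{equation}
\gamma_j^s=S_j^\dagger S_j,\qquad\gamma_j^i=V_j^\dagger V_j,\qquad 0\le\gamma_j^{s,i}\le1 .
\end{equation}
We take them to have finite trace. For a positive trace-class operator $\gamma=\sum_l\lambda_l|f_l\rangle\langle f_l|$, we denote its intensity by $I[\gamma](\bm x)=\sum_l\lambda_l|f_l(\bm x)|^2$. Photons born at $(\bm x,z)$ are collected in the unnormalized states
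\begin{equation}
|u_j(\bm x,z)\rangle=S_jU_s^\dagger(z)|\bm x\rangle,\qquad
|v_j(\bm x,z)\rangle=V_jU_i^\dagger(z)|\bm x\rangle .
\end{equation}
Neither state depends on $\Omega_i$. Their polarization matrices are $\Lambda_j^s=\Tr_{\rm sp}|u_j\rangle\langle u_j|$ and $\Lambda_j^i=\Tr_{\rm sp}|v_j\rangle\langle v_j|$, and they satisfy
\begin{equation}\label{eq:trLambda}
\Tr\,\Lambda_j^a(\bm x,z)=I\big[U_a(z)\gamma_j^aU_a^\dagger(z)\big](\bm x),\qquad a=s,i .
\end{equation}

To first order in $g$, a pump with midplane profile $f$ and detuning $\Omega_s+\Omega_i$ produces the collected pair amplitude
\begin{equation}\label{eq:W}
W_jf=ig\,t_j\int\dd z\,\dd^2x\;e^{i\Delta z}\,\chi_j(\bm x,z)\,[U_p(z)f](\bm x)\;|u_j\rangle\otimes|v_j\rangle .
\end{equation}
The amplitudes from different stages add, giving $W=\sum_jW_jT_j$. For a stationary source, the mode operators obey $\langle a_{l'}^\dagger(\Omega')a_l(\Omega)\rangle=2\pi\delta(\Omega-\Omega')J_{ll'}(\Omega)$. We average the two-photon projector over the pump, trace over both frequencies and the spatial modes, and divide by the observation time. This gives Eq.~\eqref{eq:rho}, with $J$ and $T_j$ evaluated at $\Omega_s+\Omega_i$.

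\section{Derivation of the separable bound}

Let $|\phi\rangle$ be any vector in the joint spatial and polarization space of the collected photons. By Eq.~\eqref{eq:nu}, the row operator $(T_1^\dagger,\ldots,T_N^\dagger)$ has squared norm at most $\nu$. Together with Eq.~\eqref{eq:J}, this gives
\begin{equation}\label{eq:step1}
\langle\phi|WJW^\dagger|\phi\rangle
\le\bar n\,\Big\|\sum_jT_j^\dagger W_j^\dagger\phi\Big\|^2
\le\nu\bar n\sum_j\|W_j^\dagger\phi\|^2 .
\end{equation}
From Eq.~\eqref{eq:W},
\begin{equation}
W_j^\dagger\phi=-ig\,t_j^*\int\dd z\;e^{-i\Delta z}\,U_p^\dagger(z)h_z,\qquad
h_z(\bm x)=\chi_j^*(\bm x,z)\,\langle u_j\otimes v_j|\phi\rangle .
\end{equation}

Now fix $\Omega_s$. The function $z\mapsto U_p^\dagger(z)h_z$ takes values in $L^2(\mathbb R^2)$ and is independent of $\Omega_i$. It is square integrable by the estimates of the next section. We use $|t_j|\le1$, change variables from $\Omega_i$ to the monotonic function $\Delta$, and extend the range of $\Delta$ to the real line. Plancherel's theorem and the unitarity of $U_p$ then give
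\begin{equation}\label{eq:step2}
\int\frac{\dd\Omega_i}{2\pi}\|W_j^\dagger\phi\|^2
\le\frac{g^2}{\beta}\int_{-\infty}^{\infty}\frac{\dd\Delta}{2\pi}
\Big\|\int\dd z\,e^{-i\Delta z}U_p^\dagger(z)h_z\Big\|^2
=\frac{g^2}{\beta}\int\dd z\,\dd^2x\,|\chi_j|^2\,|\langle u_j\otimes v_j|\phi\rangle|^2 .
\end{equation}
Equality holds if $|t_j|=1$ and $|\partial\Delta/\partial\Omega_i|=\beta$ at all detunings.

We take $|\phi\rangle=|\xi\rangle\otimes|e_l\rangle$, where $|\xi\rangle$ is any two-qubit polarization vector and $\{|e_l\rangle\}$ is a basis of the joint spatial modes. Summing Eqs.~\eqref{eq:step1} and \eqref{eq:step2} over $l$ and integrating over $\Omega_s$ yields $R\langle\xi|\rho|\xi\rangle\le\nu\langle\xi|\sigma|\xi\rangle$, which is Eq.~\eqref{eq:dom}. Independent white pumps correspond to $T_jJT_l^\dagger=\bar n\delta_{jl}$. In that case, $R\rho=\sigma$ whenever Eq.~\eqref{eq:step2} is an equality.

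For a maximally entangled $|\xi\rangle$ and unit vectors $|u\rangle$ and $|v\rangle$, one has $|\langle\xi|u\otimes v\rangle|^2\le1/2$. Hence $\langle\xi|\Lambda^s\otimes\Lambda^i|\xi\rangle\le\frac12\Tr\Lambda^s\,\Tr\Lambda^i$, and Eq.~\eqref{eq:FR} follows.

Finally, define
\begin{equation}
Z_a[\gamma]=\int_{-\infty}^\infty\dd z\int\dd^2x\;I\big[U_a(z)\gamma U_a^\dagger(z)\big]^2 .
\end{equation}
Equation~\eqref{eq:trLambda}, the bound $|\chi_j|\le1$, and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:trsigma}
\Tr\,\sigma\le\frac{\bar ng^2}{\beta}\sum_{j=1}^N\int\frac{\dd\Omega_s}{2\pi}\sqrt{Z_s[\gamma_j^s]\,Z_i[\gamma_j^i]} .
\end{equation}
Suppose that every backward beam obeys $Z_a\le k_aG/2$. Then Eqs.~\eqref{eq:g} and \eqref{eq:trsigma} give $\Tr\,\sigma\le NR_0G$, and Eq.~\eqref{eq:main} follows. We now establish this bound on $Z_a$.

\section{Derivation of the collection bound}

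We drop the index $a$. Walk-off only translates the intensity within each plane, so it does not affect $Z$.

\textit{Fixed number of modes.} Theorem~1 of Ref.~\cite{FLLS2014}, in two dimensions with $p=q=2$, states that for orthonormal functions $f_l$ and weights $\lambda_l\ge0$,
\begin{equation}
\int\dd t\,\dd^2x\,\Big(\sum_l\lambda_l|e^{it\nabla^2}f_l|^2\Big)^2\le c_0\Big(\sum_l\lambda_l^{4/3}\Big)^{3/2},
\end{equation}
with a universal constant $c_0$. For a single function, the best constant is $1/4$, and Gaussians attain it \cite{Foschi2007}. We set $z=2kt$. If $0\le\gamma\le1$ has rank at most $M$, then $Z\le(k/2)\,4c_0M^{3/2}$. If it has rank one, then $Z\le k/2$. These are the two mode-number bounds in the main text.

\textit{Fixed beam quality.} Let $0\le\gamma\le1$ and $M=\Tr\,\gamma>0$. In the state $\gamma/M$, let $\delta x^2=\langle|\bm x-\langle\bm x\rangle|^2\rangle$ and $\delta q^2=\langle|\bm q-\langle\bm q\rangle|^2\rangle$. The beam-quality factor is $b=\delta x\,\delta q$, evaluated in the plane where $\delta x$ is smallest. We show that
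\begin{equation}\label{eq:Z}
Z\le\frac k2\,Mb\le\frac k2\,G(b).
\end{equation}
Since $G$ increases for $b\ge1$, an upper bound on the beam quality then suffices. The first inequality is an oscillator-averaged estimate of Lieb--Thirring type \cite{LT1975}, and its equality case is a known identity for filled oscillator shells \cite{Brack2001}. We use it as a tool, without a claim of priority, and prove it here for completeness.

We first map free propagation to an oscillator by the standard lens transformation. Place $z=0$ at the waist and remove the means of $\bm x$ and $\bm q$, which also only translate the intensity. Choose a unit of length $\ell$ such that $\delta x=\delta q$, and put $z=k\ell^2\tan\theta$. With $\mathcal H=(x^2+q^2)/2$, we then have $\Tr(\gamma\mathcal H)=Mb$. The propagated position operator is
\begin{equation}
\bm x+\bm q\tan\theta=\frac{e^{i\mathcal H\theta}\,\bm x\,e^{-i\mathcal H\theta}}{\cos\theta}.
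\end{equation}
The intensity at $z$ is therefore that of $\gamma_\theta=e^{-i\mathcal H\theta}\gamma e^{i\mathcal H\theta}$, magnified by $1/\cos\theta$. This multiplies the integral of its square by $\cos^2\theta$, which cancels the factor $1/\cos^2\theta$ in $\dd z$. Since $\theta\to\theta+\pi$ is a spatial inversion,
\begin{equation}\label{eq:lens}
Z=k\int_{-\pi/2}^{\pi/2}\dd\theta\int\dd^2x\,I[\gamma_\theta]^2=\frac k2\,Q,\qquad
Q=\int_0^{2\pi}\dd\theta\int\dd^2x\,I[\gamma_\theta]^2 .
\end{equation}
We must show that $Q\le\Tr(\gamma\mathcal H)$.

For positive trace-class operators $\gamma$ and $\gamma'$, Plancherel's theorem applied to products of their eigenfunctions gives
\begin{equation}\label{eq:HS}
\int\dd^2x\,I[\gamma]\,I[\gamma']=\int\frac{\dd^2\kappa}{(2\pi)^2}\,
\big\|\gamma'^{1/2}e^{i\bm\kappa\cdot\bm x}\gamma^{1/2}\big\|_2^2 ,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Let $P_n$ project onto the $n$-fold degenerate level $\mathcal H=n$, with $P_n=0$ for $n\le0$. Define
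\begin{equation}
\Pi_K=\sum_{n\le K}P_n,\qquad
D_r(\bm\kappa)=\sum_nP_{n+r}\,e^{i\bm\kappa\cdot\bm x}P_n .
\end{equation}
The operators $D_r$ are the Fourier coefficients of $\theta\mapsto e^{i\mathcal H\theta}e^{i\bm\kappa\cdot\bm x}e^{-i\mathcal H\theta}$. Equation~\eqref{eq:HS} and Parseval's theorem in $\theta$ therefore give
\begin{equation}
Q=\sum_{r=-\infty}^{\infty}Q_r,\qquad
Q_r=\int\frac{\dd^2\kappa}{2\pi}\,\big\|\gamma^{1/2}D_r(\bm\kappa)\gamma^{1/2}\big\|_2^2 .
\end{equation}
Because $D_r(\bm\kappa)^\dagger=D_{-r}(-\bm\kappa)$, we have $Q_r=Q_{-r}$, and so $Q=Q_0+2\sum_{r\ge1}Q_{-r}$. Since $\gamma\le1$, dropping the left factor $\gamma^{1/2}$ can only increase each term. With $\gamma^{(n)}=P_n\gamma P_n$, the orthogonality of the levels and Eq.~\eqref{eq:HS} give
\begin{equation}
Q_{-r}\le\sum_n\int\frac{\dd^2\kappa}{2\pi}\big\|P_{n-r}e^{i\bm\kappa\cdot\bm x}P_n\gamma^{1/2}\big\|_2^2
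=2\pi\sum_n\int\dd^2x\,I[\gamma^{(n)}]\,I[P_{n-r}] .
\end{equation}
Summing over $r$ and using $P_n+2\Pi_{n-1}=\Pi_n+\Pi_{n-1}$, we obtain
\begin{equation}\label{eq:Qbound}
Q\le2\pi\sum_{n\ge1}\int\dd^2x\;I[\gamma^{(n)}]\,\big(I[\Pi_n]+I[\Pi_{n-1}]\big).
\end{equation}

To evaluate these overlaps, let $\varphi$ be the azimuth of $\bm\kappa$ and let $w=\kappa^2/2$, so that $\dd^2\kappa=\dd w\,\dd\varphi$. We use Hermite--Gauss modes $|l,l'\rangle$ with $l$ quanta along $\bm\kappa$ and $l'$ quanta perpendicular to it. The operator $e^{i\bm\kappa\cdot\bm x}$ preserves $l'$, so its restriction to a level $l+l'=n-1$ is diagonal. Its diagonal elements are $e^{-w/2}L_l(w)$, where $L_l$ is a Laguerre polynomial. The Fourier transforms of the intensities are thus
\begin{equation}\label{eq:FT}
\widehat{I[\Pi_K]}=e^{-w/2}\sum_{l=0}^{K-1}(K-l)L_l(w),\qquad
\widehat{I[\gamma^{(n)}]}=e^{-w/2}\sum_{l=0}^{n-1}p_l(\varphi)L_l(w),
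\end{equation}
where $p_l(\varphi)=\langle l,n-1-l|\gamma|l,n-1-l\rangle$.

The $L_l$ are orthonormal with weight $e^{-w}$. Moreover, $p_l(\varphi+\pi/2)=p_{n-1-l}(\varphi)$, so the mean value of $l$ after averaging over $\varphi$ is $(n-1)/2$. For $K\ge n-1$, it follows that
\begin{equation}
2\pi\int\dd^2x\,I[\gamma^{(n)}]\,I[\Pi_K]
=\int_0^{2\pi}\frac{\dd\varphi}{2\pi}\sum_{l=0}^{n-1}(K-l)\,p_l(\varphi)
=\Big(K-\frac{n-1}{2}\Big)\Tr\,\gamma^{(n)} .
\end{equation}
The cases $K=n$ and $K=n-1$ add up to $n\Tr\,\gamma^{(n)}$. Equation~\eqref{eq:Qbound} becomes $Q\le\sum_nn\Tr\,\gamma^{(n)}=\Tr(\gamma\mathcal H)=Mb$, which proves the first inequality in Eq.~\eqref{eq:Z}.

For the second inequality, note that at fixed $M$ and $0\le\gamma\le1$, the quantity $\Tr(\gamma\mathcal H)$ is smallest when the lowest levels are filled. This minimum is the piecewise-linear function of $M$ through the points
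\begin{equation}
\Big(\tfrac12K(K+1),\ \tfrac16K(K+1)(2K+1)\Big),\qquad K=0,1,2,\ldots .
\end{equation}
These points lie on the curve $(M/3)\sqrt{8M+1}$. The curve is convex, so it lies below its chords. Hence $b\ge\sqrt{8M+1}/3$, or $M\le(9b^2-1)/8$, which completes the proof of Eq.~\eqref{eq:Z}.

For $\gamma=\Pi_K$, we have $\gamma_\theta=\gamma$ and $b=(2K+1)/3$. Equation~\eqref{eq:FT} gives
\begin{equation}\label{eq:shell}
Q=\sum_{l=0}^{K-1}(K-l)^2=\frac{K(K+1)(2K+1)}{6}=G(b),
\end{equation}
so both inequalities in Eq.~\eqref{eq:Z} are equalities. The integrand in Eq.~\eqref{eq:lens} is then independent of $\theta$. The slab $|z|\le L/2$ therefore contains the fraction $\eta=(2/\pi)\arctan(L/2z_R)$ of $Z$, where $z_R=k\ell^2$.

\section{Construction of an optimal source}

Take $N$ identical stages with $\chi_j=1$ for $|z|\le L/2$. Let $k_s=k_i=k$, $\bm\varrho_s=\bm\varrho_i$, and $|\partial\Delta/\partial\Omega_i|=\beta$. The pump walk-off is arbitrary.

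Between stages, the three waves are separated and relayed from one midplane to the next with unit magnification. Linear propagation in a crystal consists of Fresnel diffraction, a transverse shift, and a spectral phase. A telescope, a displacement, and a dispersion compensator reduce these to a delay, which we make the same for all three waves. We choose the constant phases so that the stages emit in phase.

Each relay also rotates the signal and idler polarizations by $\alpha$. The polarization component that is not phase matched in the next crystal is led around it, with the same imaging, delay, and phase. A photon born in stage $j$ thus emerges with linear polarization $|\vartheta_j\rangle$, where $\vartheta_j=(N-j)\alpha$ is measured from the phase-matched polarization of its arm.

Let $T$ select the phase-matched polarization of the source. We attenuate the pump amplitude by $\sqrt{\nu/N}$ and send it through all the stages. If $\tau_j$ is its delay to stage $j$, then, up to a common output delay,
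\begin{equation}
T_j=\sqrt{\nu/N}\,e^{i(\Omega_s+\Omega_i)\tau_j}\,T,\qquad
S_j=e^{-i\Omega_s\tau_j}\,|\vartheta_j\rangle\otimes\Pi_K,\qquad
t_jV_j=e^{-i\Omega_i\tau_j}\,|\vartheta_j\rangle\otimes\Pi_K
\end{equation}
within the signal band. These operators satisfy Eq.~\eqref{eq:nu}, and every backward beam equals $\Pi_K$. The delays cancel in $W_jT_j$, so
\begin{equation}\label{eq:factor}
W=\sqrt{\nu/N}\;|\Psi\rangle\otimes W_0T,\qquad
|\Psi\rangle=\sum_{j=1}^N|\vartheta_j\rangle\otimes|\vartheta_j\rangle,
\end{equation}
where $W_0$ is the spatial amplitude operator of a single stage. Consequently, $\rho=|\Psi\rangle\langle\Psi|/\langle\Psi|\Psi\rangle$ for every $J$ with $R>0$.

The coefficient matrix of $|\Psi\rangle$ is
\begin{equation}
\frac N2\begin{bmatrix}1&0\\0&1\end{bmatrix}
+\frac12\sum_j\begin{bmatrix}\cos2\vartheta_j&\sin2\vartheta_j\\ \sin2\vartheta_j&-\cos2\vartheta_j\end{bmatrix}.
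\end{equation}
Its eigenvalues are $\lambda_\pm=N(1\pm m)/2$, where $m=|\sum_je^{2i\vartheta_j}|/N$ is the quantity in Eq.~\eqref{eq:C}. They are the unnormalized Schmidt coefficients, so
\begin{equation}
\langle\Psi|\Psi\rangle=\frac{N^2(1+m^2)}{2},\qquad
C=\frac{2\lambda_+\lambda_-}{\lambda_+^2+\lambda_-^2}=\frac{1-m^2}{1+m^2}.
\end{equation}
In particular, $\langle\Psi|\Psi\rangle=N^2/(1+C)$.

For a white pump, Eq.~\eqref{eq:step2} is an equality, and the signal and idler intensities coincide. By Eq.~\eqref{eq:shell}, a single unattenuated stage then yields the rate $(\bar ng^2B/\beta)\,\eta kG/2=\eta R_0G$. Multiplying by $(\nu/N)\langle\Psi|\Psi\rangle$, as required by Eq.~\eqref{eq:factor}, gives Eq.~\eqref{eq:attain}.

A real pump has finite \'etendue and bandwidth. It is described by $J=\bar nP$ within a finite band, where $P$ is a projector. Its polarization state is still given exactly by Eq.~\eqref{eq:factor}. As $P$ increases to the identity and the band widens, its rate tends to Eq.~\eqref{eq:attain} by monotone convergence.

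\section{Estimation of the pair rate for sunlight}

We model the Sun as a 5778-K blackbody and neglect the atmosphere. At 405~nm, $\hbar\omega_p/k_BT=6.15$, so $\bar n=(e^{6.15}-1)^{-1}=2.1\times10^{-3}$. For nearly degenerate type-0 SPDC in ppKTP, we use the nominal values $d=9.5$~pm/V, $n_p=1.96$, $n_s=n_i=1.84$, and $c\beta=0.47$. These give $g^2=3.0\times10^{-25}$~s, $k=1.43\times10^7\ \mathrm{m}^{-1}$, and
\begin{equation}
R_0=\bar nB\,\frac{g^2k}{2\beta}\approx1.37\times10^{-9}\,\bar nB .
\end{equation}
A 10-nm signal band on one side of 810~nm has $B=4.6$~THz, so $R_0\approx13\ \mathrm{s}^{-1}$.

For $K=19$, we have $M=190$, $b=13$, and $G=2470$. Any two-stage source that divides its pump is then limited to $R_0G\approx3.3\times10^4$ Bell pairs per second. With $L=20$~mm and $z_R=2$~mm, we have $\eta=0.87$. The source with $N=\nu=2$ and $\alpha=\pi/2$ then has $C=1$ and $R=2\eta R_0G\approx5.7\times10^4\ \mathrm{s}^{-1}$. These figures exclude optical and detection losses.

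\end{document}
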